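# The width of Cartesian products of well partial orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact formula for the ordinal width of a Cartesian product of finitely many arbitrary well partial orders. This answers a question of Džamonja, Schmitz and Schnoebelen. Every well partial order has a finite labelled *skeleton* of ideals, its width is attained by an independent subset of this skeleton, and a product of skeletons is a skeleton of the product. As an application, we compute the width of every order built from ordinals and finite posets by sums, products, words and both multiset orderings.

## 1. Introduction

The *maximal order type* and the *width* of a well partial order (wpo) $X$ are the ranks of its trees of bad sequences and of antichains:
$$o(X)=\sup_{x\in X}\big(o(X_{\not\ge x})+1\big),\qquad w(X)=\sup_{x\in X}\big(w(X_{\perp x})+1\big).$$
Here $\perp$ denotes incomparability, $X_{\perp x}=\{y\in X:y\perp x\}$, and $X_{\not\ge x}$ is defined similarly. A central aim of the theory is to compute these invariants compositionally [DSS, V1].

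De Jongh and Parikh [dJP] proved that $o(A\times B)=o(A)\otimes o(B)$. The corresponding problem for width has remained open. In the words of [DSS], "one of the main questions is to give a complete formula for the width of the Cartesian products of WPOs". The best previous results are these.

* Abraham [A] computed the width of a product of two ordinals.
* Džamonja, Schmitz and Schnoebelen [DSS] gave lower bounds and treated some products with three factors.
* Vialard [V2] computed the width of a product of finitely many ordinals. She also showed that $w(A\times B)$ is not determined by the widths, heights and maximal order types of $A$ and $B$.
* Vialard [V2] and Abriola et al. [AH] gave compositional computations for restricted families of "elementary" orders. The family in [AH] is generated from multiplicatively indecomposable ordinals and also allows finite powersets.
* Vialard [V1] computed the width of the multiset embedding. She expressed the width of the multiset ordering through a new invariant, now called the *friendly order type*, and asked whether that invariant can be computed compositionally.

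One obstacle, noted in [KT, Remark 4.14] and in [V1], is that width has had no witnessing object comparable to a longest chain or a longest linear extension.

Theorem A supplies such an object: a finite family of ideals, weighted by local data. Theorem B solves the product problem with no hypothesis on the factors. Theorem C gives a compositional calculus that covers all the constructions studied in [V1].

## 2. Results

Subsets carry the induced order. We write $\oplus,\otimes$ for the natural sum and product. The symbol $\omega^k$ always denotes an ordinal; the Cartesian power is $\mathbb N^k$.

For $\xi>0$, let $\deg\xi$ be the leading exponent of its Cantor normal form. Let $[\xi]_a$ be the result of deleting the terms of exponent less than $a$. This operation is monotone and commutes with $\oplus$. We call $\xi$ a *multiple of* $\omega^a$ if $[\xi]_a=\xi$.

### Ideals and their labels

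An *ideal* is a nonempty directed downset. It is *principal* if it has a greatest element. For ideals $I,J$, write

* $I\ll J$ if some element of $J$ is an upper bound of $I$ (the way-below relation of domain theory);
* $I\lhd J$ if $I\ll J$ and $I\ne J$.

The relation $\ll$ is transitive, and $I\ll I$ holds exactly when $I$ is principal. A set of ideals is *independent* if it contains no pair with $I\lhd J$.

A *tail* of a directed wpo $T$ is a nonempty upward closed subset of $T$. Two tails intersect in a tail. We call $T$ *strict* if every proper downset of $T$ has width less than $w(T)$.

If $o(T)=\omega^\alpha$, we say that $T$ has *degree* $\alpha$. Such a $T$ is directed (see §3). If $\alpha>0$, we call $T$

* *full* if $w(T)=\omega^\alpha$;
* *thick* if $w(T\times\omega)=\omega^{\alpha+1}$;
* *thin* if every proper downset of $T\times\omega$ has width less than $\omega^\alpha$.

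An *atom* is either a singleton or a wpo of positive degree such that

1. all its tails have the same width;
2. either all its tails are strict or none is;
3. it is thick or thin.

The *label* of an atom consists of its degree, its width, whether it is strict, and (if it is infinite) whether it is thick or thin.

By Lemma 4, every ideal $I$ has a tail that is an atom, and all such tails have the same label. This is the *label of* $I$. Write $\alpha(I)$ and $\mu(I)$ for the degree and width in this label. Let $\tau(I)$ be the last exponent of $\mu(I)$ if the label is strict, and $0$ otherwise. For a finite set $S$ of ideals, put
$$\operatorname{val}(S)=\bigoplus_{I\in S}[\mu(I)]_{t_S(I)},\qquad t_S(I)=\max\{\tau(J):I\subseteq J\in S\}.$$

### Skeletons

A *skeleton* of $X$ is a finite set $K$ of ideals, each with a chosen atomic tail $U(I)$, that has the following lifting property.

> **(L)** Let $(x_i)$ be a finite family in $X$, and let $R$ be a transitive relation on its indices such that $iRj$ implies $x_i\not<x_j$. Then there are $I_i\in K$ with $x_i\in U(I_i)$ such that $I_i\lhd I_j$ fails whenever $iRj$.

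In particular, the sets $U(I)$ cover $X$. The *diagram* of the skeleton is the finite structure $(K,\subseteq,\ll)$ together with the labels.

**Theorem A.** *Every wpo $X$ has a skeleton. For every skeleton $K$ of $X$,*
$$w(X)=\max\{\operatorname{val}(S):S\subseteq K\text{ independent}\}.$$
*This is also the maximum of $\operatorname{val}$ over all finite independent sets of ideals of $X$. Moreover, $o(X)=\bigoplus\omega^{\alpha(I)}$, summed over those $I\in K$ that lie in no $J\in K$ with $\alpha(J)>\alpha(I)$.*

**Theorem B (product formula).** *Let $K_1,\dots,K_n$ be skeletons of wpos $A_1,\dots,A_n$. The ideals $I_1\times\dots\times I_n$ with $I_j\in K_j$ form a skeleton of the product. Hence*
$$w(A_1\times\dots\times A_n)=\max\{\operatorname{val}(S):S\subseteq K_1\times\dots\times K_n\text{ independent}\}.$$
*The relations $\subseteq$ and $\ll$ are componentwise, and labels multiply as follows. A singleton factor changes nothing. The product of two infinite atoms of degrees $\alpha,\beta$ is a strict atom of degree $\alpha\oplus\beta$, and:*

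* *if both degrees are infinite, or if one factor is thick and the other has finite degree, then the product is thick and has width $\omega^{\alpha\oplus\beta}$;*
* *otherwise it is thin and has width $\omega^\eta$, where $\eta+1=\alpha\oplus\beta$.*

Thus a single finite diagram, depending only on $A$, determines the contribution of $A$ to the width of every product. For finite factors, the maximum in Theorem B is the ordinary maximum antichain problem.

**Theorem C.** *Let $E$ be an expression built from nonzero ordinals and nonempty finite posets using*

* *disjoint sum $\sqcup$ and lexicographic sum $+$;*
* *Cartesian product $\times$ and lexicographic product $\cdot$;*
* *finite words $A^*$, the multiset embedding $M^\diamond(A)$ and the multiset ordering $M^r(A)$.*

*Then a diagram of $E$, its width, its maximal order type and its friendly order type can be computed by finitely many operations on Cantor normal forms. In particular, there is an algorithm when the ordinals in $E$ are below $\varepsilon_0$.*

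### Examples

Let $H$ be the lexicographic sum of antichains of sizes $1,2,3,\dots$. It is a thick atom of degree 1, whereas $\omega$ is a thin atom of degree 1. A lexicographic sum of two atoms has a two-element skeleton $I\lhd J$ (§7.1). Theorem B therefore gives
$$w((H+H)\times\omega)=\omega^2\cdot2,\quad w((H+\omega)\times\omega)=\omega^2+\omega,\quad w((\omega+H)\times\omega)=\omega^2.$$
The first two values are those of the non-functionality example in [V2].

As a general consequence, every wpo $A$ satisfies
$$w(A\times\mathbb N^{k+1})=w(A\times\mathbb N)\otimes\omega^k.$$
Indeed, every set of ideals of the form $I\times\mathbb N^{k+1}$ is independent. Such an ideal has $\mu=\omega^{e+k}$ and $\tau=e+k$, where $e=\alpha(I)+1$ if the label of $I$ is thick, and $e=\alpha(I)$ otherwise.

## 3. Atoms

We use the following standard facts [dJP, AB, DSS, F].

* We have $w\le o$. Neither invariant increases on passing to a subset or on adding order relations.
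* We have $o(Y\cup Z)\le o(Y)\oplus o(Z)$ and $w(Y\cup Z)\le w(Y)\oplus w(Z)$, with equality if $Y\perp Z$.
* The ordinal $o(X)$ is the largest type of a linear extension of $X$. Proper downsets have smaller $o$. Also $o(A+B)=o(A)+o(B)$ and $o(A\times B)=o(A)\otimes o(B)$.
* Downsets are well founded under inclusion. Each downset is the union of its finitely many maximal ideals. An ideal contained in a finite union of downsets is contained in one of them.

If $o(T)=\omega^\alpha$, then $T$ is not a union of two proper downsets, so it is directed.

A subset is non-cofinal exactly when it lies in a proper downset. A subset of a tail of $T$ is cofinal in that tail exactly when it is cofinal in $T$. Every proper downset of $A\times B$ lies in $(D\times B)\cup(A\times E)$ for some proper downsets $D,E$.

We write $X_{\perp F}$ for the set of elements of $X$ incomparable with every element of $F$.

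**Lemma 1.**

(a) *If $w(Z_{\perp F})\ge\zeta$ for every finite antichain $F\subseteq Y$, then $w(Y\cup Z)\ge\zeta+w(Y)$.*

(b) *If every finite antichain of $X$ lies in one of the subsets $Y_1,\dots,Y_m$, then $w(X)=\max_i w(Y_i)$.*

*Proof.* (a) Induction on $w(Y_{\perp F})$ gives $w((Y\cup Z)_{\perp F})\ge\zeta+w(Y_{\perp F})$.

(b) We show by induction on the tree of antichains that
$$w(X_{\perp F})\le\max\{w((Y_i)_{\perp F}):F\subseteq Y_i\}.$$
Let $x\in X_{\perp F}$ and $F'=F\cup\{x\}$. By induction, some $Y_i\supseteq F'$ satisfies $w(X_{\perp F'})\le w((Y_i)_{\perp F'})<w((Y_i)_{\perp F})$. This proves the inequality. Now take $F=\emptyset$. ∎

The next lemma is a form of the transferability and quasi-incomparability arguments of [DSS, V2].

**Lemma 2.** *Let $B$ be a directed wpo with no greatest element. Let $Y_1,\dots,Y_k\subseteq A$, where for $i<j$ no element of $Y_j$ is $\le$ an element of $Y_i$. If $w(Y_i\times B')\ge\zeta$ for every $i$ and every tail $B'$ of $B$, then $w(A\times B')\ge\zeta\cdot k$ for every tail $B'$.*

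*Proof.* Induct on $k$. Given a finite $F\subseteq Y_k\times B'$, let $b$ bound its second coordinates. Then $B''=B'\setminus{\downarrow}b$ is a tail. The set $(Y_1\cup\dots\cup Y_{k-1})\times B''$ is incomparable with $F$ and has width at least $\zeta\cdot(k-1)$. Apply Lemma 1(a). ∎

**Lemma 3.** *Let $T$ have degree $\alpha>0$.*

(a) *All tails of $T$ have degree $\alpha$. Being strict, full, thick or thin passes to tails. If $T$ is full, then it is strict and thick.*

(b) *$T$ is thin if and only if it is not full and $w(D\times\omega)<\omega^\alpha$ for every proper downset $D$.*

(c) *$T$ is thick if and only if no tail of $T$ is thin.*

*Proof.* (a) The complement of a tail has $w\le o<\omega^\alpha$. This gives the claims about degree and fullness, and shows that full implies strict. Applied to $T\times\omega$, it shows that thickness passes to tails. Strictness and thinness pass to tails because non-cofinal subsets of a tail are non-cofinal in the whole order.

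If $T$ is full, Lemma 2 with $A=\omega$, $Y_i=\{i\}$ and $B=T$ gives $w(\omega\times T)\ge\omega^\alpha\cdot k$ for all $k$. So $T$ is thick.

(b) The sets $T\times\{0\}$ and $D\times\omega$ are proper downsets of $T\times\omega$. Conversely, every proper downset is covered by one set $D\times\omega$ and finitely many copies of $T$.

(c) A thin tail $T'$ has $w(T'\times\omega)\le\omega^\alpha$, so it is not thick. With (a), this gives one direction.

Suppose no tail is thin. If $T$ is full, it is thick. Otherwise, by (b), every tail has a proper downset $D$ with $w(D\times\omega)\ge\omega^\alpha$. Starting with $T_1=T$, choose such a $D_i$ in $T_i$ and put $T_{i+1}=T_i\setminus D_i$. Lemma 2 with $Y_i=D_i$ and $B=\omega$ shows that $T$ is thick. ∎

For example, the ordinal $\omega^\alpha$, for $\alpha>0$, is a thin, non-strict atom of width 1. Thinness follows from (b) by induction, since a proper downset is a finite union of copies of smaller powers of $\omega$.

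**Lemma 4.** *Every ideal has an atomic tail. Every tail of an atom is an atom with the same label. Consequently, all atomic tails of an ideal have the same label.*

*Proof.* For a principal ideal, the only atomic tail is the singleton consisting of its greatest element.

For a nonprincipal ideal, take a tail $T$ with least $o(T)$. For $x\in T$, concatenating linear extensions gives
$$o(T)\ge o(T_{\not\ge x})+o(T\cap{\uparrow}x)=o(T_{\not\ge x})+o(T).$$
Hence $\xi+o(T)=o(T)$ for all $\xi<o(T)$. As $T$ is infinite, $o(T)=\omega^\alpha$ for some $\alpha>0$.

Pass successively to a tail of least width, to a strict tail if one exists, and to a thin tail if one exists. By Lemma 3, the result is an atom. The second claim also follows from Lemma 3. The third follows by intersecting tails. ∎

## 4. The width of an independent family

The key local fact is that, in a suitable tail, every non-cofinal set is bounded apart from a part of small width.

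**Lemma 5.** *Let $U$ be an atom of width $\mu$, and let $a$ be the last exponent of $\mu$. Then $U$ has a tail $T$ with the following property:*

$(*_a)$ *for every non-cofinal $Z\subseteq T$ there is $x\in T$ with $w(Z\setminus{\downarrow}x)<\omega^a$.*

For such $Z$ and $x$, subadditivity gives
$$w(Z\cap{\downarrow}x)\ge[w(Z)]_a.\tag{1}$$

*Proof.* Let $c$ be least such that some tail $T$ satisfies $(*_c)$. Such a $c$ exists, since $\omega^c>\mu$ suffices. Suppose that $c>a$. Write $\mu=\gamma+\rho$ with $\gamma=[\mu]_c$ and $0<\rho<\omega^c$, and put $b=\deg\rho<c$.

No tail satisfies $(*_b)$. So, starting with $T_1=T$, we can choose proper downsets $D_i$ of $T_i$, with $T_{i+1}=T_i\setminus D_i$, such that
$$w(D_i\setminus{\downarrow}x)\ge\omega^b\quad\text{for all }x\in T.$$
Here we use that $T_i$ is cofinal in $T$.

We claim that
$$w((D_1\cup\dots\cup D_k)\setminus{\downarrow}x)\ge\omega^b\cdot k\quad\text{for all }x\in T.$$
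Given a finite $F\subseteq D_k\setminus{\downarrow}x$, choose $x'$ above $x$ and $F$. Since $F$ lies in the upset $T_k$, the set $(D_1\cup\dots\cup D_{k-1})\setminus{\downarrow}x'$ is incomparable with $F$. The claim follows by induction and Lemma 1(a).

Since $w(T_{k+1})=\mu>\gamma$, there is $y\in T_{k+1}$ with $w((T_{k+1})_{\perp y})\ge\gamma$. This residual is non-cofinal. By $(*_c)$ and the corresponding form of (1), some $z\in T$ satisfies $w(T_{k+1}\cap{\downarrow}z)\ge\gamma$.

The set $T_{k+1}\cap{\downarrow}z$ is incomparable with $(D_1\cup\dots\cup D_k)\setminus{\downarrow}z$. Thus $\mu\ge\gamma+\omega^b\cdot k$ for every $k$. This contradicts $\rho<\omega^{b+1}$. ∎

**Proposition 6.** *Let $S$ be a finite independent set of ideals, with any atomic tails $U(I)$. Then $Y=\bigcup_{I\in S}U(I)$ has width $\operatorname{val}(S)$.*

*Proof.* **Upper bound.** For $I\in S$, choose $h(I)$ maximal under inclusion among the $J\in S$ with $J\supseteq I$ and $\tau(J)=t_S(I)$. Then $h(h(I))=h(I)$. Fix $J$ in the range of $h$, and put
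$$a=\tau(J),\qquad Y_J=\bigcup_{h(I)=J}U(I),\qquad v_J=\bigoplus_{h(I)=J}[\mu(I)]_a.$$
By subadditivity, it suffices to prove $w(Y_J)\le v_J$. This is immediate if $a=0$.

If $a>0$, then $U(J)$ is strict. Every $x\in Y_J$ belongs to $J$, so $U(J)_{\perp x}$ is non-cofinal in $U(J)$. Its width is therefore less than $\mu(J)=[\mu(J)]_a$. Subadditivity gives $[w((Y_J)_{\perp x})]_a<v_J$. As $v_J$ is a multiple of $\omega^a$, we obtain $w((Y_J)_{\perp x})<v_J$. Hence $w(Y_J)\le v_J$.

**Lower bound.** Induct on $|S|$, the empty case being trivial. Among the inclusion-maximal members of $S$, choose $I$ with least $\tau(I)$. Put $\mu=\mu(I)$ and $S'=S\setminus\{I\}$. Then
$$\operatorname{val}(S)=\mu\oplus v,\qquad v=\bigoplus_{J\in S'}[\mu(J)]_{t_S(J)}\le\operatorname{val}(S').$$
Every $J$ lies in a maximal member of $S$, so $v$ is a multiple of $\omega^{\tau(I)}$.

By maximality of $I$, the set $U(I)\setminus\bigcup S'$ is a tail of $I$. Inside it, choose a tail $T$ as in Lemma 5. For $x\in T$, put
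$$Z_x=\bigcup_{J\in S'}\big(U(J)\setminus{\downarrow}x\big).$$
By independence, each $U(J)\setminus{\downarrow}x$ is nonempty, hence an atomic tail of $J$. By induction, $w(Z_x)\ge v$. Moreover, $Z_x\perp(T\cap{\downarrow}x)$, because $T$ misses every $J\in S'$.

Suppose that $T$ is not strict. Then it has a proper downset of width $\mu$. By (1), some $T\cap{\downarrow}x$ has width $\mu$, and so $w(Y)\ge\mu\oplus v$.

Now suppose that $T$ is strict. Write $\mu=\gamma+\omega^a$, where $a=\tau(I)$ and $\gamma$ is a multiple of $\omega^a$. We prove by induction on $\delta$ that every finite antichain $F\subseteq T$ satisfies
$$w(T_{\perp F})\ge\gamma+\delta\ \Longrightarrow\ w(Y_{\perp F})\ge(\gamma\oplus v)+\delta,\tag{2}$$
provided that $F\neq\emptyset$ or $\delta>0$.

* If $\delta=0$, then $F\ne\emptyset$, so $T_{\perp F}$ is non-cofinal. By (1), some $x\in T$ satisfies $w(T_{\perp F}\cap{\downarrow}x)\ge\gamma$. We may take $x$ above $F$. Then $Y_{\perp F}$ contains the two mutually incomparable sets $T_{\perp F}\cap{\downarrow}x$ and $Z_x$.
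* If $\delta>0$, then for each $\delta'<\delta$ there is $y\in T_{\perp F}$ with $w(T_{\perp F\cup\{y\}})\ge\gamma+\delta'$. Apply the induction hypothesis to $F\cup\{y\}$.

Taking $F=\emptyset$ and $\delta=\omega^a$ in (2) gives $w(Y)\ge(\gamma\oplus v)+\omega^a$. This equals $\mu\oplus v$, since $\gamma\oplus v$ is a multiple of $\omega^a$. ∎

## 5. Proof of Theorem A

**Proposition 7.** *Every wpo $X$ has a skeleton.*

*Proof.* A *chart* on a downset $D$ is a finite set $K$ of ideals contained in $D$, with atomic tails $V(I)\subseteq U(I)$, such that:

1. the sets $V(I)$ cover $D$;
2. if $I\lhd J$ in $K$, then either $U(I)\subseteq U(J)$, or every element of $I$ is strictly below every element of $V(J)$.

**Claim.** If $D\subseteq E$ are downsets, every chart on $D$ extends to a chart on $E$ by adding only ideals $J$ with $U(J)\subseteq E\setminus D$. The old tails are unchanged.

We use well-founded induction on $E$, for all $D$ and all charts simultaneously. Assume $D\ne E$. Choose a maximal ideal $J$ of $E$ that is not contained in $D$. Choose an atomic tail $U(J)$ that misses $D$ and all the other maximal ideals of $E$. Then $U(J)$ and its tails are upward closed in $E$.

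By induction, extend the given chart to a chart $K_1$ on $E_1=E\setminus U(J)$. Since $K_1$ is finite, there is a tail $V(J)\subseteq U(J)$ whose elements bound every $I\in K_1$ with $I\ll J$. These bounds are strict, because $V(J)$ misses $E_1$.

By induction again, extend $K_1$ to a chart $K_2$ on $E_2=E\setminus V(J)$. Now add $J$. Condition 1 is clear. For condition 2:

* a pair $I\lhd J$ with $I\in K_1$ satisfies the second alternative;
* if $I\in K_2\setminus K_1$, then $U(I)\subseteq E_2\setminus E_1\subseteq U(J)$;
* there is no pair $J\lhd I$, since $J\not\subseteq E_2$.

This proves the claim. Starting from the empty chart, we obtain a chart $K$ on $X$.

We now verify (L). Given $(x_i)$ and $R$, call an assignment $i\mapsto I_i\in K$ *admissible* if, for every $i$,

* $x_i\in U(I_i)$, and
* there is a *witness* $j$, with $j=i$ or $iRj$, such that $x_j\in V(I_i)$.

Admissible assignments exist by condition 1. Choose one that is maximal under pointwise inclusion.

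Suppose that $kRi$ and $I_k\lhd I_i$. Let $j$ be a witness for $i$. By transitivity $kRj$, so $x_k\not<x_j$. Condition 2 then forces $U(I_k)\subseteq U(I_i)$. We can therefore replace $I_k$ by the strictly larger ideal $I_i$, with witness $j$. This contradicts maximality. ∎

In particular, **every wpo is a finite union of atoms**.

**The width formula.** Let $K$ be any skeleton. Apply (L) to a finite antichain, with $R$ relating all pairs of indices. This shows that the antichain lies in $\bigcup_{I\in S}U(I)$ for some independent $S\subseteq K$. Lemma 1(b) and Proposition 6 give the formula. Proposition 6 also gives $\operatorname{val}(S)\le w(X)$ for every finite independent set $S$ of ideals.

**The formula for $o$.** List as $I_1,\dots,I_m$ the members of $K$ that lie in no member with larger $\alpha$. Order them by nonincreasing $\alpha$, breaking ties so that smaller ideals come first. Then $I_j\not\subseteq I_i$ for $i<j$, so each $U(I_j)\setminus\bigcup_{i<j}I_i$ is a tail of $I_j$. Concatenating maximal linear extensions of these tails proves the lower bound.

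For the upper bound, assign each remaining $I\in K$ to some $I_j\supseteq I$ with $\alpha(I_j)>\alpha(I)$. Let $Y_j$ be the union of $U(I_j)$ and the sets $U(I)$ assigned to it. For $x\in Y_j\subseteq I_j$, the set $(Y_j)_{\not\ge x}$ is covered by a proper downset of $U(I_j)$ and finitely many atoms of smaller degree. Hence $o(Y_j)\le\omega^{\alpha(I_j)}$. The sets $Y_j$ cover $X$, so subadditivity finishes the proof. ∎

**Remark.** The width formula is an ordinary maximum-weight antichain problem. Create a point $(I,e)$ of weight $\omega^e\cdot m$ for each term $\omega^e\cdot m$ of $\mu(I)$. Put $(I,e)\prec(J,e')$ if $I\lhd J$, or if $I\subsetneq J$ and $e<\tau(J)$. This relation is transitive because $\tau(J)\le e'$. Its antichains are exactly the subsets of the terms retained in $\operatorname{val}(S)$, for independent $S$.

## 6. Proof of Theorem B

We first determine how labels multiply. Part (c) of the next lemma is a case of Abraham's theorem [A].

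**Lemma 8.**

(a) *Every wpo $B$ satisfies $w(\omega\times B)\ge o(B)$.*

(b) *Let $A$ have finite degree $n>0$ and let $B$ have degree $\beta>0$. Then $w(A\times B)\ge\omega^{\beta+(n-1)}$. If $B$ is thick, then $A\times B$ is full.*

(c) *If $A$ and $B$ have infinite degrees, then $A\times B$ is full.*

*Proof.* (a) Map a bad sequence $(b_i)$ to the antichain $((i,b_i))$.

(b) Passing to a maximal linear extension, we may assume $A=\omega^n$. Put $e=\beta+1$ if $B$ is thick and $e=\beta$ otherwise. Every tail $B'$ satisfies $w(\omega\times B')\ge\omega^e$. The ordinal $\omega^{j+1}$ contains arbitrarily many consecutive copies of $\omega^j$. So Lemma 2 and induction give $w(\omega^n\times B')\ge\omega^{e+(n-1)}$.

(c) Put $g(\xi,\eta)=\deg w(\omega^{1+\xi}\times\omega^{1+\eta})$. Lemma 2 shows in the same way that $g$ is strictly increasing in each argument. The natural sum is the least such function, so $g(\xi,\eta)\ge\xi\oplus\eta$. Now use $1+\xi=\xi$ for infinite $\xi$, and pass to maximal linear extensions of $A$ and $B$. ∎

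**Lemma 9.** *Let $n<\omega$ and let $\beta$ be an ordinal, with $\beta+n>0$.*

(a) *Suppose that $A$ has degree $n>0$ and that $B$ is thin of degree $\beta>0$. If $\beta$ is finite, suppose also that $A$ is thin. Then every proper downset of $A\times B$ has width less than $\omega^{\beta+(n-1)}$.*

(b) *Suppose that $o(A)<\omega^{n+1}$ and $w(B\times\omega)<\omega^{\beta+1}$. If $\beta$ is finite, suppose also that $w(A\times\omega)<\omega^{n+1}$. Then $w(A\times B)<\omega^{\beta+n}$.*

*Proof.* We prove both parts by induction on $\beta+n$.

(a) It suffices to bound $w(D\times B)$ and $w(A\times E)$ for proper downsets $D,E$. By Lemma 3(b), part (b) for $(n-1,\beta)$ applies to $D\times B$. If $\beta=\beta'+1$, part (b) for $(n,\beta')$ likewise applies to $A\times E$. If $\beta$ is a limit, then already $o(A\times E)<\omega^\beta$.

(b) Cover both factors by finitely many atoms. By subadditivity, we may assume that $A$ and $B$ are atoms. Their degrees are at most $n$ and $\beta$, the latter by Lemma 8(a).

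If either degree is smaller, then $o(A\times B)<\omega^{\beta+n}$. Otherwise the hypotheses imply that $B$ is thin or a singleton, and that the same holds for $A$ when $\beta$ is finite. If one factor is a singleton, the other is thin, hence not full, and the bound follows. In the remaining case, (a) gives $w(A\times B)\le\omega^{\beta+(n-1)}$. ∎

**Multiplication of labels.** Let $A,B$ be infinite atoms. In the first case of Theorem B, their product is full by Lemma 8. By Lemma 3(a), it is a strict thick atom.

In the other case, after exchanging the factors if necessary, the hypotheses of Lemma 9(a) hold. Together with Lemma 8(b), this shows that $A\times B$ is strict and has width $\omega^{\beta+(n-1)}$. Complements of tails have smaller width, so all tails have this same width. It remains to prove that $A\times B$ is thin.

For this it suffices to apply Lemma 9(a) to the pair $(A\times\omega,B)$. If $\beta$ is infinite, its hypotheses hold. If $\beta$ is finite, we must check that $A\times\omega$ is thin.

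Lemma 9(a) for $(\omega,\omega)$ gives $w(\mathbb N^2)\le\omega$. Every proper downset of $\mathbb N^3$ is covered by finitely many copies of $\mathbb N^2$, so $\mathbb N^2$ is thin. Lemma 9(a) for $(A,\mathbb N^2)$ now says exactly that $A\times\omega$ is thin.

**Multiplication of skeletons.** It suffices to treat two factors $A,B$. The set $U(I)\times U(J)$ is a tail of the ideal $I\times J$, and we have just shown that it is an atom. The relations $\subseteq$ and $\ll$ are clearly componentwise.

Let $((a_i,b_i))$ and $R$ be as in (L). We lift one coordinate at a time. Define a transitive relation by
$$iR_1j\iff iRj\text{ and }b_i\le b_j.$$
Then $iR_1j$ implies $a_i\not<a_j$. Apply (L) in $A$ to obtain ideals $I_i$.

Next define a transitive relation by
$$iR_2j\iff iRj\text{ and }I_i\ll I_j.$$
Suppose that $iR_2j$ and $b_i<b_j$. Then $iR_1j$, so $I_i=I_j$, and this ideal is principal. Its atomic tail is a singleton, so $a_i=a_j$. This gives $(a_i,b_i)<(a_j,b_j)$, a contradiction. We may therefore apply (L) in $B$, with $R_2$, to obtain ideals $J_i$.

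Finally, suppose that $iRj$ and $I_i\times J_i\ll I_j\times J_j$. Then $iR_2j$, so $J_i=J_j$ is principal and $b_i=b_j$. Hence $iR_1j$, and so $I_i=I_j$. The two product ideals are equal, which proves (L). ∎

## 7. Proof of Theorem C

All orders given as arguments to constructions in this section are nonempty.

### 7.1 Sums and lexicographic products

An atom $T$ has the skeleton $\{T\}$. The principal ideals of a finite poset form a skeleton.

A skeleton of $A\sqcup B$ is $K_A\cup K_B$. A skeleton of $A+B$ is $K_A\cup\{A\cup J:J\in K_B\}$, with each ideal of the first part $\lhd$ each ideal of the second. In both cases the tails are unchanged, and (L) follows by lifting the two parts separately. This also handles ordinals, which are finite sums of atoms.

In $P\cdot Q$, we have $(p,q)\le(p',q')$ if $q<q'$, or if $q=q'$ and $p\le p'$. Abraham and Bonnet [AB] proved that
$$w(P\cdot Q)=w(P)\odot w(Q).$$
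Here $\xi\odot0=0$ and $\xi\odot(\eta+1)=(\xi\odot\eta)\oplus\xi$, with suprema at limits. For $\xi>0$ this is strictly increasing in $\eta$, and $\deg(\xi\odot\eta)=\deg\xi+\deg\eta$ when $\eta>0$.

**Lemma 10.** *Put $d=\deg o(P)$ and $e=\deg w(P)$. Let $T$ be an infinite atom of degree $\beta$. Then $P\cdot T$ is an atom of degree $d+\beta$ and width $w(P)\odot w(T)$. It is strict exactly when $T$ is. It is thick exactly in the following cases:*

1. *$d=0$ and $T$ is thick;*
2. *$d>0$, $\beta$ is finite, and $w(P\times\omega)\ge\omega^{d+1}$;*
3. *$d>0$, $\beta$ is infinite, $T$ is thick, and $e+\beta=d+\beta$.*

*Proof.* Induct on $\beta$. Every tail of $P\cdot T$ contains $P\cdot T'$ for some tail $T'$ of $T$. Equivalently, every proper downset lies in $P\cdot D$ for some proper downset $D$ of $T$.

Each such $D$ is a finite union of atoms $T_0$ of degrees $\beta_0<\beta$. Thus $o(P\cdot D)<\omega^{d+\beta}$, which gives $o(P\cdot T)\le\omega^{d+\beta}$. Linear extensions give the reverse inequality. The formula for $w(P\cdot Q)$ gives the assertions about width and strictness, for all tails as well.

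If $d=0$, then $P\cdot Q$ is a nonempty finite union of copies of $Q$, for any $Q$. So thickness and thinness transfer from $T$, the latter by Lemma 3(b).

Let $d>0$. We test thinness by Lemma 3(b), using two observations.

* $P\cdot T$ is full exactly when $T$ is full and $e+\beta=d+\beta$.
* We have $w((P\cdot D)\times\omega)\ge\omega^{d+\beta}$ exactly when one of the atoms $T_0$ covering $D$ satisfies
$$w((P\cdot T_0)\times\omega)\ge\omega^{d+\beta}.\tag{3}$$

Comparing maximal order types shows that (3) forces $\beta_0+1=\beta$.

Suppose that $\beta$ is finite. Atoms of degree $\beta-1$ occur in the cover of some $D$. By induction, or directly if $\beta=1$, such an atom satisfies (3) exactly when condition 2 holds. If $P\cdot T$ is full, then $e=d$. In that case $P$ contains a full atom of degree $d$, and again condition 2 holds. So $P\cdot T$ fails to be thin exactly under condition 2.

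Suppose that $\beta$ is infinite. By induction, (3) holds exactly when $w(T_0\times\omega)\ge\omega^\beta$ and $e+\beta=d+\beta$. By Lemma 3(b) for $T$, the order $P\cdot T$ fails to be thin exactly under condition 3.

These conditions do not change when $T$ is replaced by a tail. Lemma 3(c) finishes the proof. ∎

A skeleton of $P\cdot Q$ is now obtained as follows.

* Over a nonprincipal $J\in K_Q$, take $P\cdot J$, with tail $P\cdot U(J)$.
* Over a principal ${\downarrow}q\in K_Q$, take the ideals ${\downarrow}(I\times\{q\})$ for $I\in K_P$, with tails $U(I)\times\{q\}$.

Ideals over distinct members of $K_Q$ are related by $\subseteq$ and $\ll$ exactly as those members are. Ideals over the same principal member are related as in $K_P$. To verify (L), first lift the second coordinates in $Q$. Then lift the first coordinates separately over each principal member of $K_Q$.

By Theorems A and B, the diagram of $P$ determines $o(P)$, $w(P)$ and $w(P\times\omega)$. So Lemma 10 computes all the new labels.

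### 7.2 Words and multisets

Put $\xi=o(A)$. We use the following formulas [dJP, S, MRW]:
$$o(A^*)=\omega^{\omega^{\xi'}},\qquad o(M^\diamond(A))=\omega^{\widehat\xi},\qquad o(M^r(A))=\omega^\xi.$$
Here $\xi'=\xi-1$ for finite $\xi$, $\xi'=\xi+1$ if $\xi$ is an epsilon number plus a finite ordinal, and $\xi'=\xi$ otherwise. The ordinal $\widehat\xi$ is obtained by adding 1 to each exponent of $\xi$ that is an epsilon number plus a finite ordinal.

**Lemma 11.** *The orders $A^*$, $M^\diamond(A)$ and $M^r(A)$ are atoms.*

*Proof.* Each is a monoid $M$ whose identity is its least element and whose left and right translations are order embeddings. For $M^\diamond$, this follows from Hall's theorem: $m\le m'$ exactly when every upset contains at most as many elements of $m$ as of $m'$. For the other two orders it follows directly from the definitions.

A tail containing $u$ contains the copy $uM$ of $M$. Translation by $u$ sends non-cofinal sets to non-cofinal sets. Therefore all tails have width $w(M)$, and strictness or thinness of a tail implies the same for $M$. Apply Lemma 3. ∎

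If $|A|=1$, then $A^*\cong\omega$. Otherwise $A^*$ is full [DSS].

If $A$ is infinite, then $M^\diamond(A)$ is full [V1]. If $|A|=k<\omega$, then $M^\diamond(A)$ has degree $k$ and width $\omega^{k-1}$ [V1]. It is obtained from $\mathbb N^k$ by adding order relations. Hence it is thin, and it is strict exactly when $k\ge2$.

It remains to compute labels for $M^r$. Let $f(X)$ denote the friendly order type, and let $\operatorname{str}X=\{x:X_{\perp x}\ne\emptyset\}$. We use these results of [V1]:

* $w(M^r(X))=\omega^{f(X)}$, and $f(X)=\sup\{f(X_{\not\ge x})+1:x\in\operatorname{str}X\}$. In particular, $f$ is monotone under subsets.
* $f(X)\le o(\operatorname{str}X)$, and $f(X)\ge\lambda$ for every limit ordinal $\lambda\le o(\operatorname{str}X)$.
* $M^r(X\sqcup Y)\cong M^r(X)\times M^r(Y)$ and $M^r(X+Y)\cong M^r(X)\cdot M^r(Y)$.

**Lemma 12.** *The atom $M^r(X)$ is strict if $f(X_{\not\ge x})<f(X)$ for all $x$. It is full if $f(X)=o(X)$. It is thin if $X$ is finite, or if $o(X)$ is a limit ordinal greater than $f(X)$.*

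*Proof.* Suppose $m'\not\ge m$. Then there is $x\in m$ with $m'(x)<m(x)$ and $m'(y)\le m(y)$ for all $y>x$. So $M^r(X)_{\not\ge m}$ is covered by finitely many translates of the sets $M^r(X_{\not\ge x})$, for $x\in m$. This proves the first claim. The second is immediate.

For finite $X$, compare with the thin order $\mathbb N^{|X|}$, as above. For limit degree $o(X)$, every proper downset $D$ of $M^r(X)$ has $o(D\times\omega)<\omega^{o(X)}$, so Lemma 3(b) applies. ∎

Call a poset *unsplittable* if it has at least two elements and is not a lexicographic sum of two nonempty sets. Equivalently, it has at least two elements and its incomparability graph is connected.

**Lemma 13.**

(a) *If $|A|,|B|\ge2$, deleting the least and greatest elements of $A\times B$, when they exist, leaves an unsplittable poset.*

(b) *Let $C$ be a finite unsplittable poset, or a wpo obtained as in (a). Put $X=P\cdot C$. If $X$ is finite, then $f(X)=|X|-1$ and $M^r(X)$ is strict. If $X$ is infinite, then $f(X)=o(X)$.*

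*Proof.* (a) Suppose $A\times B=D+E$, with both parts nonempty. Denote their projections by $D_A,D_B,E_A,E_B$.

Take $a\in D_A$ and $b\in E_B$. If $(a,b)\in E$, then $a$ is greatest in $D_A$. If $(a,b)\in D$, then $b$ is least in $E_B$. Hence $D_A$ or $E_B$ is a singleton. Symmetrically, $D_B$ or $E_A$ is a singleton.

If $D_A$ and $E_A$ were both singletons, then $D_B=E_B=B$, forcing $|B|=1$. Likewise, $D_B$ and $E_B$ are not both singletons. So $D$ or $E$ is a singleton, which proves (a).

(b) The order $X$ is unsplittable. So, for every nonempty proper downset $D$, some minimal element $x$ of $X\setminus D$ is incomparable with an element of $D$. Then $f(D\cup\{x\})\ge f(D)+1$. Iterating gives
$$f(X)\ge f(D)+|X\setminus D|\tag{4}$$
for every nonempty cofinite downset $D$.

If $X$ is finite, the recursion for $f$ gives $f(X)\le|X|-1$, and (4) gives equality. Strictness follows from (4), $f(X)>0$ and Lemma 12.

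Suppose that $X$ is infinite. For a wpo $Y$, let $L(Y)=\{y:{\uparrow}y\text{ is infinite}\}$. Every infinite subset of a wpo contains an infinite ascending chain. Hence $L(Y)$ is a cofinite downset with no maximal element. In particular, $L=L(X)$ is nonempty and $o(L)$ is a limit.

We claim that $\operatorname{str}L$ is cofinite in $L$.

* If $P$ is infinite, fix $p_0\in L(P)$. Each $(p,c)$ is incomparable with $(p_0,c')\in L$, for any $c'\perp c$.
* If $P$ is finite, then $L=P\cdot L(C)$, and $C$ comes from a product $A\times B$. Apart from a possible least element, $L(C)$ equals $(L(A)\times B)\cup(A\times L(B))$. By (a), all but at most two elements of each of these products have an incomparable element in the same product.

It follows that $o(\operatorname{str}L)=o(L)$, and so $f(L)=o(L)$. By (4), $f(X)\ge o(L)+|X\setminus L|\ge o(X)$. ∎

### 7.3 The recursion

For each expression $E$, we construct by structural recursion:

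(i) a diagram of $E$, and whether $E$ has a least or a greatest element;

(ii) a procedure that, given a diagram of any nonempty wpo $P$ and the label of $M^r(P)$, computes the label of $M^r(P\cdot E)$.

The existence of least and greatest elements is immediate from the constructors. The diagram in (i) has been constructed above in every case except $E=M^r(A)$. In that case use Lemma 11 and procedure (ii) for $A$, with $P=1$ and $M^r(1)=\omega$.

For (ii), put $X=P\cdot E$. Its diagram, and hence $o(X)$, is available from §7.1. The case $E=1$ is trivial.

**Sums.** The operation $Q\mapsto P\cdot Q$ distributes over $\sqcup$ and $+$. Use the two isomorphisms for $M^r$, followed by Theorem B or Lemma 10.

**Lexicographic products.** Use $P\cdot(A\cdot B)\cong(P\cdot A)\cdot B$ and the procedures for $A$ and $B$.

**Ordinals.** By the sum case, assume $E=\omega^\beta$ with $\beta>0$. If $P$ is a chain, then $M^r(X)$ is the ordinal $\omega^{o(X)}$.

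Otherwise $\operatorname{str}X=(\operatorname{str}P)\cdot E$, and $\deg o(\operatorname{str}P)=\deg f(P)$. By Lemma 10,
$$f(X)=o(\operatorname{str}X)=\omega^{\deg f(P)+\beta}.$$
For each $x$, the set $\operatorname{str}(X_{\not\ge x})$ lies in a proper downset of $\operatorname{str}X$, so $f(X_{\not\ge x})<f(X)$. Since $o(X)$ is a limit, Lemma 12 determines the label.

**Words and multisets.** If $E$ is a chain, it is a power of $\omega$, which was just treated. Otherwise choose $u\perp u'$ in $E$. Then $uv\perp u'v$ for all $v$, so $\operatorname{str}E$ contains a copy of $E$. Thus $o(\operatorname{str}X)=o(X)$, a limit ordinal. Hence $M^r(X)$ is full.

**Finite posets.** Split $E$ into a lexicographic sum of singletons and unsplittable posets. Use the sum case and Lemmas 12 and 13.

**Cartesian products.** A singleton factor can be dropped. Otherwise, by Lemma 13(a), $E$ consists of an unsplittable $C$, possibly with one point below it and one above it. By the sum case and Lemmas 12 and 13, only $o(P\cdot C)$ remains to be computed.

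If $E$ has a greatest element, deleting it amounts to deleting the ideal $E$ from the skeleton. So §7.1 and Theorem A compute $o(P)+o(P\cdot C)$ if $E$ has a least element, and $o(P\cdot C)$ otherwise. Left subtraction recovers $o(P\cdot C)$ in the first case.

This completes the recursion. Theorem A gives $o(E)$ and $w(E)$ from (i), and procedure (ii) with $P=1$ gives $f(E)$. ∎

## References

[A] U. Abraham, A note on Dilworth's theorem in the infinite case, *Order* 4 (1987).

[AB] U. Abraham and R. Bonnet, Hausdorff's theorem for posets that satisfy the finite antichain property, *Fund. Math.* 159 (1999).

[AH] S. Abriola, S. Halfon, A. Lopez, S. Schmitz, Ph. Schnoebelen and I. Vialard, Measuring well-quasi-ordered finitary powersets, arXiv:2312.14587.

[dJP] D. H. J. de Jongh and R. Parikh, Well-partial orderings and hierarchies, *Indag. Math.* 39 (1977).

[DSS] M. Džamonja, S. Schmitz and Ph. Schnoebelen, On ordinal invariants in well quasi orders and finite antichain orders, in *Well-Quasi Orders in Computation, Logic, Language and Reasoning*, Springer, 2020; arXiv:1711.00428.

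[F] R. Fraïssé, *Theory of Relations*, North-Holland, 1986.

[KT] I. Kříž and R. Thomas, Ordinal types in Ramsey theory and well-partial-ordering theory, in *Mathematics of Ramsey Theory*, Springer, 1990.

[MRW] J. Van der Meeren, M. Rathjen and A. Weiermann, Well-partial-orderings and the big Veblen number, *Arch. Math. Logic* 54 (2015).

[S] D. Schmidt, *Well-partial orderings and their maximal order types*, Habilitationsschrift, Heidelberg, 1979; reprinted in the volume containing [DSS].

[V1] I. Vialard, Ordinal measures of the set of finite multisets, *MFCS 2023*, article 87; arXiv:2302.09881.

[V2] I. Vialard, On the width of the Cartesian product of ordinals, *Order* (2024); arXiv:2202.07487.
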